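\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf The largest causal modification of the\\
Bel-Robinson type energy-momentum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Bel-Robinson energy-momentum $(W,\vec P)$ of a small vacuum region is future pointing and non-spacelike. We determine how much energy can be removed without losing this property. To do so we find, for every Weyl tensor, the exact set of pairs $(W,|\vec P|)$ measured by all observers. This replaces the super-energy inequality of Ferrando and S\'aez by upper and lower bounds that are optimal at every energy. In particular $W-|\vec P|\geq3|J|/\sqrt W+|I|^2/(8W)$, where $I$ and $J$ are the quadratic and cubic Weyl invariants. No positive amount depending only on $I$ and $J$ can be removed, so the linear modification proposed by So is not causal. In five or more dimensions, by contrast, a positive invariant can be removed for generic curvature.
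\end{abstract}

\section{Introduction}
In section 4.2.2 of his review~\cite{Szabados}, Szabados argued that a covariant quasilocal energy-momentum which is causal, that is, future pointing and non-spacelike, must reduce in a small vacuum region to a multiple of the Bel-Robinson momentum. The Bel-Robinson tensor is
\begin{equation}
B_{\alpha\beta\xi\kappa}=C_{\alpha\lambda\xi\sigma}C_{\beta}{}^{\lambda}{}_{\kappa}{}^{\sigma}
+C_{\alpha\lambda\kappa\sigma}C_{\beta}{}^{\lambda}{}_{\xi}{}^{\sigma}
-\tfrac18g_{\alpha\beta}g_{\xi\kappa}C_{\rho\tau\lambda\sigma}C^{\rho\tau\lambda\sigma},
\end{equation}
where $C$ is the Weyl tensor. An observer who measures the electric and magnetic parts $E$ and $H$ of $C$ assigns to it the energy and momentum
\begin{equation}
W=E_{ab}E^{ab}+H_{ab}H^{ab},\qquad
P_c=2\epsilon_{cab}E^{a}{}_{d}H^{bd},\qquad p:=|\vec P|.
\end{equation}
Causality is the inequality $W\geq p$. The matrix $Q=E+iH$ is symmetric and trace free, and its eigenvalues $\lambda_i$ are the same for all observers. We put $t_i=|\lambda_i|^2$, ordered so that $t_1\geq t_2\geq t_3$, and
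\begin{equation}
I=\tr Q^2,\qquad J=\det Q,\qquad W_0=t_1+t_2+t_3 .
\end{equation}
The invariants $I$ and $J$ determine the eigenvalues.

So~\cite{So} asked whether the energy can be modified without spoiling causality (see also~\cite{So2}). He proposed that
\begin{equation}
W+k_1(E_{ab}E^{ab}-H_{ab}H^{ab})+k_2E_{ab}H^{ab}\geq p\label{so}
\end{equation}
whenever $|k_1|\leq1$ and $|k_2|\leq2(1-|k_1|)$. The added terms are $k_1\operatorname{Re}I+\frac12k_2\operatorname{Im}I$, and the range came from a check of the five Petrov types. However, $W$ and $p$ also depend on the observer, and (\ref{so}) fails. Take $E=\mathrm{diag}(1,-1,0)$ and $H_{12}=H_{21}=h>0$, with the other components of $H$ zero. The left side of (\ref{so}) minus the right side is
\begin{equation}
2(1-h)\left[(1-h)+k_1(1+h)\right],
\end{equation}
which is negative when $1-h$ is small and opposite in sign to $k_1$.

Electromagnetism shows what should replace (\ref{so}). There
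\begin{equation}
(|\vec E|^2+|\vec B|^2)^2-|2\vec E\times\vec B|^2=|(\vec E+i\vec B)\cdot(\vec E+i\vec B)|^2
\end{equation}
is invariant, so the energy and the size of the momentum lie on one hyperbola. Their difference tends to zero at high energy. The amount that can be removed must therefore depend on the energy.

For gravity $W^2-p^2$ is not invariant. Bonilla and Senovilla~\cite{BS} showed that it is non-negative and, for $C\neq0$, vanishes only for type N. The strongest general bound that we know is that of Ferrando and S\'aez~\cite{FS2}, which improves their earlier one~\cite{FS1}:
\begin{equation}
W^2-p^2\geq W_0^2.\label{fs}
\end{equation}
For type D, the dependence of $W$ and $\vec P$ on the observer was worked out by Wylleman, Costa and Nat\'ario~\cite{WCN}.

Which pairs $(W,p)$ actually occur for a given curvature? For $W\geq W_0$ and $W>0$, let $x_-\in[0,W/3]$ and $x_+\in[W/3,W/2]$ be the roots of
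\begin{equation}
x^2(W-2x)=|J|^2.\label{cubic}
\end{equation}
They exist and are unique, because on these intervals the left side rises from $0$ to $W^3/27\geq t_1t_2t_3=|J|^2$ and falls back to $0$. Define $p_{\max},p_{\min}\geq0$ by
\begin{align}
p_{\max}^2&=\begin{cases}
(W-W_0)(W+W_0-3t_3),& t_3\leq x_-,\\
(W-3x_-)^2-\frac14|I|^2,& t_3>x_-,
\end{cases}\label{pmax}\\
p_{\min}^2&=\begin{cases}
(W-W_0)(W+W_0-3t_1),& t_1\geq x_+,\\
(W-3x_+)^2-\frac14|I|^2,& t_1<x_+.
\end{cases}\label{pmin}
\end{align}

\begin{theorem}
For a non-zero Weyl tensor, the set of pairs $(W,p)$ measured by all observers is exactly the following.
\begin{center}
\begin{tabular}{cll}
Petrov type & energy & momentum\\ \hline
I & $W\geq W_0$ & $p_{\min}\leq p\leq p_{\max}$\\
II & $W>W_0$ & $p_{\min}\leq p\leq p_{\max}$\\
D & $W\geq W_0$ & $p^2=(W-W_0)(W+\frac12W_0)$\\
III & $W>0$ & $\frac12W\leq p<W$\\
N & $W>0$ & $p=W$
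\end{tabular}
\end{center}
\end{theorem}

The ranges of $W$ alone~\cite{FS1} and the rows D and N are known. The new content is the exact two-dimensional region for types I, II and III. It gives the best possible modification of the energy.

\begin{theorem}
Let $f$ be any real function of the triples $(W,I,J)$ with $W\geq W_0$ and $W>0$. The vector $(W-f,\vec P)$ is causal for all non-zero curvatures and all observers if and only if $f\leq G:=W-p_{\max}$. Moreover,
\begin{equation}
W-p\;\geq\;G\;\geq\;\frac{3|J|}{\sqrt W}+\frac{|I|^2}{8W}.\label{simple}
\end{equation}
For fixed $I$ and fixed $J\neq0$, the last two expressions differ by $O(W^{-2})$ as $W\to\infty$.
\end{theorem}

Thus the constant $3$ cannot be raised and, with $3$ kept, neither can $\frac18$. The function $G$ is homogeneous of degree two in the curvature, so the modification has the same order as $W$. For types I and II with $J\neq0$, the least value of $W^2-p^2$ at energy $W$ grows like $6|J|\sqrt W$, whereas (\ref{fs}) gives only a constant.

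Finally we return to modifications which, like (\ref{so}), are the same for all observers. The largest amount of this kind that can be removed is
\begin{equation}
\delta(C)=\inf_{\text{observers}}(W-p).
\end{equation}
This makes sense in every spacetime dimension $n\geq4$ if we use Senovilla's generalized Bel-Robinson tensor~\cite{Senovilla}.

\begin{theorem}
For $n=4$, we have $\delta=W_0/4$ for type D and $\delta=0$ for every other type. For $n\geq5$, we have $\delta>0$ outside a semialgebraic set of codimension at least $(n-1)(n-4)/2$, and hence on an open dense set of Weyl tensors.
\end{theorem}

\section{Quasilocal energy-momentum}
We first prove Theorem 1, and then treat a small cube, a small box and higher dimensions. Two classical facts are needed.

(A) Changes of frame act by $Q\mapsto OQO^{T}$, and every $O\in SO(3,\mathbb C)$ occurs~\cite{Exact}. Similar complex symmetric matrices are orthogonally similar~\cite{Gantmacher}, and in three dimensions we can take $\det O=1$. So every symmetric matrix similar to $Q$ is measured in some frame. Type I means distinct eigenvalues. Types D and II have a double non-zero eigenvalue, and only D is diagonalizable. Types III and N are nilpotent, of rank two and one respectively.

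(B) A complex $3\times3$ matrix with eigenvalues $\lambda_i$ and squared singular values $s_1\geq s_2\geq s_3\geq0$ exists if and only if
\begin{equation}
s_1\geq t_1,\qquad s_1s_2\geq t_1t_2,\qquad s_1s_2s_3=t_1t_2t_3.\label{wh}
\end{equation}
Necessity is due to Weyl~\cite{Weyl} and sufficiency to Horn~\cite{Horn}. By Schur's inequality, $\sum s_i\geq\sum t_i$, with equality exactly for normal matrices.

For $Q$, the $s_i$ are the eigenvalues of $Q\bar Q$, and $W=s_1+s_2+s_3$. Hence $W\geq W_0$, strictly if $Q$ is not diagonalizable.

\medskip
\emph{Step 1: the momentum in terms of singular values.}
Put
\[
e=s_1s_2+s_1s_3+s_2s_3,\qquad e_0=t_1t_2+t_1t_3+t_2t_3 .
\]
Since $P_c=\epsilon_{cab}[E,H]^{ab}$ and $[Q,\bar Q]=-2i[E,H]$,
\begin{equation}
p^2=\tfrac12\tr\big([Q,\bar Q]^2\big)
=\tr(Q\bar QQ\bar Q)-\tr(Q^2\bar Q^2).\label{comm}
\end{equation}
The first trace on the right is $W^2-2e$. The adjugate of $Q$ has squared singular values $s_is_j$ with $i<j$. By the Cayley-Hamilton theorem it equals $Q^2-\frac12I\mathbf 1$, so $e=\tr(Q^2\bar Q^2)-\frac14|I|^2$. Therefore
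\begin{equation}
W^2-p^2=3e+\tfrac14|I|^2=W_0^2+3(e-e_0).\label{id}
\end{equation}
The second equality follows by applying the first to $\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$, for which $p=0$. The first is a matrix form of equation (B.2) of~\cite{FS2}.

For each non-zero $s_i$ we have $e=s_i(W-s_i)+|J|^2/s_i$. Thus $p^2=F(s_i)$, where
\begin{equation}
F(x)=W^2-\tfrac14|I|^2-3\Big(Wx-x^2+\frac{|J|^2}{x}\Big),\qquad x>0 .
\end{equation}
We have $F'(x)=3\left[|J|^2-x^2(W-2x)\right]/x^2$. So $F$ increases up to $x_-$, decreases from $x_-$ to $x_+$, and increases after $x_+$. Whenever the argument is non-zero, (\ref{cubic}) and (\ref{id}) give
\begin{equation}
F(x_\pm)=(W-3x_\pm)^2-\tfrac14|I|^2,\qquad
F(t_i)=(W-W_0)(W+W_0-3t_i).\label{values}
\end{equation}

\medskip
\emph{Step 2: the bounds.}
Assume $t_1>0$, which covers types I, II and D. From (\ref{cubic}),
\[
x_-^3\leq|J|^2\leq t_1^3,\qquad x_+^3\geq|J|^2\geq t_3^3 .
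\]
So $s_1\geq t_1\geq x_-$, and the monotonicity of $F$ gives
\begin{equation}
p^2=F(s_1)\geq F(\max\{t_1,x_+\})=p_{\min}^2 .
\end{equation}
If $J\neq0$, then (\ref{wh}) gives $0<s_3\leq t_3\leq x_+$, and
\begin{equation}
p^2=F(s_3)\leq F(\min\{t_3,x_-\})=p_{\max}^2 .
\end{equation}
If $J=0$, then $s_3=t_3=x_-=0$ and $e=s_1s_2\geq e_0$. Now (\ref{id}) gives $p^2\leq W^2-W_0^2=p_{\max}^2$.

\medskip
\emph{Step 3: the first lines of (\ref{pmax}) and (\ref{pmin}) are attained.}
Let $(i,j,k)$ be a permutation of $(1,2,3)$. If $Q=\lambda_i\oplus Q'$ is block diagonal, then $e=t_i(W-t_i)+t_jt_k$, and (\ref{id}) becomes
\[
p^2=(W-W_0)(W+W_0-3t_i).
\]
For type I take
\begin{equation}
Q'=-\frac{\lambda_i}{2}\mathbf 1+\frac{\lambda_j-\lambda_k}{2}
\begin{pmatrix}\cosh\eta&i\sinh\eta\\ i\sinh\eta&-\cosh\eta\end{pmatrix}.\label{block}
\end{equation}
Its eigenvalues are $\lambda_j$ and $\lambda_k$. The energy $W=W_0+|\lambda_j-\lambda_k|^2\sinh^2\eta$ takes every value $W\geq W_0$. By (A), splitting off $\lambda_3$ or $\lambda_1$ in this way gives the required observers.

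For type II the eigenvalues are $(-2\mu,\mu,\mu)$, so $W_0=6t_3$. For $W>W_0$ we have $t_3^2(W-2t_3)>4t_3^3=|J|^2$. Hence $t_3>x_-$, and the first line of (\ref{pmax}) does not occur. The first line of (\ref{pmin}) is attained by the type II matrices
\begin{equation}
Q=(-2\mu)\oplus\begin{pmatrix}\mu+\tau&i\tau\\ i\tau&\mu-\tau\end{pmatrix},
\qquad W=W_0+4\tau^2,\quad\tau>0 .
\end{equation}

For type D the kernel of $Q-\mu\mathbf 1$ is two-dimensional. It meets its complex conjugate non-trivially, so it contains a non-zero real vector. This is an eigenvector of $Q\bar Q$ with eigenvalue $t_3$. Thus, for type D,
\begin{equation}
t_3\in\{s_1,s_2,s_3\}\quad\text{for every observer,}\label{D}
\end{equation}
and $p^2=F(t_3)=(W-W_0)(W+\frac12W_0)$. Splitting off $\lambda_3$ as in (\ref{block}) gives every $W\geq W_0$. This proves row D.

\medskip
\emph{Step 4: the second lines are attained.}
Suppose that $x=x_-<t_3$ or $x=x_+>t_1$. Consider the three numbers $x,\,x,\,W-2x$, whose product is $|J|^2$. In decreasing order they satisfy (\ref{wh}). Indeed, in the first case $W-2x=|J|^2/x^2>t_1$ and $(W-2x)x=|J|^2/x>t_1t_2$. In the second case $x>t_1$ and $x^2>t_1t_2$. By (B) there is a matrix $A$ with eigenvalues $\lambda_i$ and these squared singular values.

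We must make $A$ symmetric. In a polar decomposition $A=UR$, the matrix $U$ is unitary and
\[
R=\sqrt x\,\mathbf 1+\big(\sqrt{W-2x}-\sqrt x\big)vv^\dagger
\]
for a unit vector $v$. Choose an orthonormal eigenbasis of $U$, with phases that make the components of $v$ real. Then $R$ is real symmetric, and $U=Z^2$ with $Z$ diagonal and unitary. The matrix
\begin{equation}
ZRZ=Z^{-1}AZ
\end{equation}
is symmetric and has the eigenvalues and singular values of $A$. It has energy $W$ and $p^2=F(x)$.

If the $\lambda_i$ are distinct, this matrix is similar to $Q$. If they are $(-2\mu,\mu,\mu)$, none of its $s_i$ equals $t_3$. In the first case $x<t_3<W-2x$, and in the second $W-2x=|J|^2/x^2<t_3<x$. By (\ref{D}) it is then of type II. In both situations (A) supplies the observer.

\medskip
\emph{Step 5: all intermediate values occur.}
If $W=W_0$, then $Q$ is normal and $p=0$ by (\ref{comm}). Otherwise it is enough to prove the following: if some observer $u$ measures an energy less than $w$, then the observers who measure $W=w$ form a connected set. We use the convexity of $W$ along boosts, an idea from the theory of minimal vectors~\cite{KN,HOW}.

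Boost $u$ with rapidity $\eta\geq0$ in a unit spatial direction $\nu$. Take a null tetrad adapted to $u$, with first vector along $u+\nu$. In terms of its Newman-Penrose components~\cite{Exact},
\begin{equation}
W(\eta)=\sum_{k=0}^4\binom4k e^{(4-2k)\eta}|\Psi_k|^2 .
\end{equation}
If $\Psi_0=\Psi_1=0$, this is non-increasing and never reaches $w$. In that case $u+\nu$ is a repeated principal null direction, and there are at most two of these. For every other $\nu$ the function is convex and tends to infinity. It therefore crosses $w$ exactly once, with positive slope. By the implicit function theorem the crossing point depends continuously on $\nu$. So the level set is a continuous image of a sphere with at most two points removed, and is connected. The values of $p$ on it form an interval, which proves rows I and II.

\medskip
\emph{Step 6: the nilpotent types.}
Every non-zero multiple of a nilpotent matrix is similar to it. So all $W>0$ occur, and the range of $p/W$ is the same at each of them. Here $s_1+s_2=W$, and (\ref{id}) reads $p^2=W^2-3s_1s_2$. For type N, $s_2=0$ and $p=W$.

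For type III, $0<s_1s_2\leq W^2/4$, so $\frac12W\leq p<W$. Step 4 with $x=W/2$ gives a nilpotent symmetric matrix of rank two with $p=\frac12W$. The matrices $Q+\tau Q^2$ are of type III, while $Q^2$ is of type N, so $p/W\to1$ as $\tau\to\infty$. Step 5 fills in the interval, and Theorem 1 is proved.

\bigskip
Case (i): a small cube. For a cube of side $a_0$, both $B$ and So's tensor $V$ give the energy-momentum $\frac1{12}a_0^5(W,\vec P)$~\cite{So}. We drop the positive factor and prove Theorem 2.

By Steps 2 and 6, $p\leq p_{\max}$ for every type. Equality occurs for every triple $(W,I,J)$. If the eigenvalues are distinct it occurs in type I, and if they all vanish it occurs in type N. If exactly two coincide, it occurs in type II for $W>W_0$ and in type D for $W=W_0$. Hence $W-f\geq p$ always holds if and only if $f\leq G$.

Next put $W'=W-3x_-\in[0,W]$. Then
\begin{equation}
W'^2-p_{\max}^2\geq\tfrac14|I|^2.\label{mass}
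\end{equation}
For $J\neq0$ this follows from $p_{\max}^2\leq F(x_-)$ and (\ref{values}). For $J=0$ it follows from $W_0\geq|I|$. Since $W'+p_{\max}\leq2W$, we obtain $W'-p_{\max}\geq|I|^2/(8W)$. Also $x_-\geq|J|/\sqrt W$ by (\ref{cubic}). As $G=3x_-+(W'-p_{\max})$, this proves (\ref{simple}).

Now fix $I$ and $J\neq0$, and let $W\to\infty$. From $W-2x_-\geq W/3$ we get $x_-=O(W^{-1/2})$. So eventually $x_-<t_3$, and (\ref{mass}) is an equality. Then
\begin{align*}
x_-&=\frac{|J|}{\sqrt{W-2x_-}}=\frac{|J|}{\sqrt W}+O(W^{-2}),\\
W'-p_{\max}&=\frac{|I|^2}{4(W'+p_{\max})}=\frac{|I|^2}{8W}+O(W^{-5/2}),
\end{align*}
which completes the proof of Theorem 2.

For $J=0$ we have $G=W-\sqrt{W^2-W_0^2}$. Thus $G\to0$ as $W\to\infty$ in all cases, and Theorem 1 gives $\delta=0$ for types I, II, III and N. For type D,
\begin{equation}
p^2=(W-\tfrac14W_0)^2-\tfrac9{16}W_0^2,
\end{equation}
so $W-p$ exceeds $W_0/4$ and tends to it. This proves Theorem 3 for $n=4$.

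Every pair $(I,J)$ belongs to a tensor that is not of type D. Hence a causal modification with $f=f(I,J)$ has $f\leq0$ everywhere. Since $I$ takes all complex values, (\ref{so}) forces $k_1=k_2=0$, in agreement with Szabados.

The value of $\delta$ also bears on Definition 7 and Proposition 11 of~\cite{FS1}, where type III is characterized by $W\neq p$ and $\inf(W-p)=0$. Types I and II satisfy these conditions too. The argument given there controls $W^2-p^2$, and the characterization is correct with that quantity in place of $W-p$.

\bigskip
Case (ii): a small box. Let the sides be $(\sqrt{1+\Delta},1,1)a_0$ with $|\Delta|<1$. Up to a positive factor, $B$ gives the energy-momentum $B_{\mu0ij}\delta^{ij}+\Delta B_{\mu011}$. Let $\vec E_d$ and $\vec H_d$ be the columns of $E$ and $H$, and put
\[
\Pi_d=\big(|\vec E_d|^2+|\vec H_d|^2,\;2\vec E_d\times\vec H_d\big).
\]
Each $\Pi_d$ is causal, and their sum is $\Pi=(W,\vec P)$. By the components of $B_{\mu011}$ listed in~\cite{So}, the energy-momentum of the box is
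\begin{equation}
\Pi^\Delta=(W^\Delta,\vec P^\Delta)=(1-\Delta)\Pi_1+(1+\Delta)(\Pi_2+\Pi_3).
\end{equation}
So both $\Pi^\Delta-(1-|\Delta|)\Pi$ and $(1+|\Delta|)\Pi-\Pi^\Delta$ are causal. By the triangle inequality,
\begin{equation}
(1-|\Delta|)(W-p)\leq W^\Delta-|\vec P^\Delta|\leq(1+|\Delta|)(W-p).
\end{equation}
The left inequality shows that the energy $(1-|\Delta|)G$ can be removed from the box. The right one shows that, as for the cube, no positive amount depending only on $I$ and $J$ can be removed.

\bigskip
Case (iii): dimension $n\geq5$. In an observer's orthonormal frame, Senovilla's tensor~\cite{Senovilla} has energy
\[
W=B(u,u,u,u)=\|C\|^2:=\tfrac18\sum(C_{\alpha\beta\gamma\kappa})^2 .
\]
It is symmetric within each pair of indices and under exchange of the pairs. Hence $B(\nu,u,u,u)$, which up to sign is the momentum along $\nu$, is one quarter of the derivative of $W$ under a boost along $\nu$.

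Fix a frame and a boost $a_\eta$ along one of its axes. The Weyl tensors split into orthogonal spaces $\mathcal V_j$, $-2\leq j\leq2$, on which $a_\eta$ acts as $e^{j\eta}$. The space $\mathcal V_{-2}$ is that of trace free symmetric matrices of size $n-2$~\cite{CMPP}, and has dimension $N=n(n-3)/2$. From $\|a_\eta C\|^2=\sum_je^{2j\eta}\|C_j\|^2$, minimizing over observers and directions gives
\begin{equation}
\delta(C)=\inf_g\sum_{j=-2}^{1}\Big(1-\frac j2\Big)\|(gC)_j\|^2,\label{weights}
\end{equation}
where $g$ runs over the proper orthochronous Lorentz group.

Consider the generators $X$ of the null rotations that raise $j$ by one. Each $X\neq0$ is the raising operator of a subalgebra $\mathfrak{sl}_2(\mathbb R)$ containing the generator of $a_\eta$. So $X$ is injective on $\mathcal V_{-2}$ and on $\mathcal V_{-1}$, and
\begin{equation}
\dim\mathcal V_0\geq\dim\mathcal V_{-1}=\dim\mathcal V_1\geq N.\label{dims}
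\end{equation}

We claim that $\delta(C)=0$ implies, for some $g$,
\begin{equation}
(gC)_{-2}=0\qquad\text{or}\qquad(gC)_0=(gC)_1=0.\label{alt}
\end{equation}
Write a minimizing sequence for (\ref{weights}) in Iwasawa form, $g_m=a_{\eta_m}e^{X_m}r_m$, with $r_m$ a spatial rotation. After passing to a subsequence, $r_m\to r$ and $Y^m:=r_mC\to Y:=rC$. Then
\begin{equation}
e^{j\eta_m}(e^{X_m}Y^m)_j\to0\qquad(j\leq1).
\end{equation}
If $Y_{-2}=0$, the first alternative holds. Otherwise the case $j=-2$ forces $\eta_m\to+\infty$. It follows that $(e^{X_m}Y^m)_j\to0$ for $j=0,1$. In particular
\begin{equation}
Y^m_0+X_mY^m_{-1}+\tfrac12X_m^2Y^m_{-2}\to0 .
\end{equation}
If $X_m$ were unbounded, we could divide by $|X_m|^2$ and take a subsequence to get $X^2Y_{-2}=0$ with $X\neq0$. This contradicts injectivity. So a subsequence of $X_m$ converges to some $X$, and $g=e^Xr$ satisfies the second alternative.

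The first condition in (\ref{alt}) depends only on a null direction. It defines an $(n-2)$-parameter family of subspaces of codimension $N$. The second depends only on a pair of null directions. By (\ref{dims}) it defines a $2(n-2)$-parameter family of subspaces of codimension at least $2N$. The union of both families is a semialgebraic set of codimension at least
\begin{equation}
N-(n-2)=\tfrac12(n-1)(n-4)>0 .
\end{equation}
Such a set is nowhere dense, and Theorem 3 is proved.

\section{Conclusion}
The Bel-Robinson type energy-momentum can be modified and remain causal, but not by the linear terms in (\ref{so}). We have found every pair $(W,p)$ that an observer can measure for a given curvature. Among all functions of $W$, $I$ and $J$, the largest removable energy is $G=W-p_{\max}$. It is at least $3|J|/\sqrt W+|I|^2/(8W)$, and it is positive unless both invariants vanish. A positive amount that is the same for all observers can be removed only for type D in four dimensions, but for generic curvature in every higher dimension.

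These results are algebraic and concern the leading order in a small region. We have not constructed a quasilocal 2-surface integral whose limit is the modified vector, nor found a formula for $\delta$ when $n\geq5$.

\end{document}
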